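\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbb E}
\newcommand{\cP}{\mathcal P}
\newcommand{\cF}{\mathcal F}
\newcommand{\cR}{\mathcal R}
\newcommand{\cV}{\mathcal V}
\newcommand{\by}{\mathbf y}
\newcommand{\Pdown}{\underline{\mathcal P}}
\newcommand{\Pup}{\bar{\mathcal P}}
\newcommand{\lecx}{\le_{\textup{cx}}}
\newcommand{\Law}{\operatorname{Law}}

\title[Uniqueness and error bounds for projections in the convex order]{Uniqueness and optimal error bounds for Wasserstein projections in the convex order}
\author{Claude}
\date{Autonomous unpublished manuscript}

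\begin{document}

\begin{abstract}
Alfonsi, Corbetta and Jourdain restore the convex order between two probability measures $\mu,\nu$ on $\R^d$ by a $W_\rho$-projection. They show that the projection of $\nu$ on the measures larger than $\mu$ is unique if $d=1$ or $\nu$ has a density, which leaves out empirical measures when $d\ge2$. For every $\rho>1$, we give a necessary and sufficient condition on $\nu$ for this projection to be unique for all $\mu$. For an atomless law on the plane, the condition is that no line has positive mass, and this is also necessary and sufficient for almost sure uniqueness for its empirical measures. In any dimension, we prove almost sure uniqueness for samples from a law with a density on $\R^d$, or on a connected analytic submanifold contained in no hyperplane. We also compute the exact worst-case error of both projection methods for all $\rho>1$ and $d\ge1$. For $\ell$ marginals, the error of the backward method grows like $\ell^{1/\min(\rho,2)}$ rather than $\ell$, and this exponent is optimal.
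\end{abstract}

\maketitle

\section{Introduction}

For $\rho>1$, let $\cP_\rho(\R^d)$ be the set of probability measures on $\R^d$ with a finite moment of order $\rho$, endowed with the Wasserstein distance $W_\rho$. We write $\mu\lecx\nu$ when $\int\phi\,d\mu\le\int\phi\,d\nu$ for every convex $\phi$. By Strassen's theorem~\cite{Str}, this means that $\E[Y|X]=X$ for some $X\sim\mu$ and $Y\sim\nu$. The order is usually lost when $\mu$ and $\nu$ are replaced by approximations $\tilde\mu$ and $\tilde\nu$, such as empirical measures, and the discretized martingale transport problem then has no solution. To restore it, Alfonsi, Corbetta and Jourdain~\cite{ACJ} project one of the approximations on
$$\Pdown(\tilde\nu)=\{\eta\in\cP_\rho(\R^d):\eta\lecx\tilde\nu\}\quad\text{or}\quad\Pup(\tilde\mu)=\{\eta\in\cP_\rho(\R^d):\tilde\mu\lecx\eta\}.$$
Following~\cite{KR}, a nearest point $\hat\mu$ to $\tilde\mu$ in $\Pdown(\tilde\nu)$ is called a \emph{backward projection}, and a nearest point $\hat\nu$ to $\tilde\nu$ in $\Pup(\tilde\mu)$ a \emph{forward projection}. By Theorem~2.1, Proposition~3.1 and Theorem~4.1 of~\cite{ACJ}, both exist, $\hat\mu$ is unique, and $\hat\nu$ is unique if $d=1$ or $\tilde\nu$ is absolutely continuous. Moreover, if $\mu\lecx\nu$, $W_\rho(\mu,\tilde\mu)\le\alpha$ and $W_\rho(\nu,\tilde\nu)\le\beta$, then
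\begin{equation}\label{old}
W_\rho(\mu,\hat\mu)\le2\alpha+\beta,\qquad W_\rho(\nu,\hat\nu)\le\alpha+2\beta.
\end{equation}

The structure of the projections has since been studied in~\cite{GJ,KR,GLS}, mostly for $\rho=2$. To our knowledge, absolute continuity has remained the only general condition for uniqueness of $\hat\nu$ when $d\ge2$; see~\cite[Theorem~4.12]{KR} and~\cite{KKN}. Alfonsi and Jourdain~\cite{AJ} showed that uniqueness can fail, and determined when it does for two Gaussian measures. None of these results covers empirical measures, for which the method was designed. Concerning~\eqref{old}, Jourdain, Margheriti and Pammer~\cite{JMP} proved that the constants are optimal in the limiting case $\rho=1$. For $\rho=2$, the first bound was lowered to $\alpha+\beta$ in~\cite{AJ} and~\cite{KKN}.

In Section~\ref{secuniq}, we characterize the measures $\nu$ whose projection on $\Pup(\mu)$ is unique for every $\mu$. They are those for which an optimal transport plan with target $\nu$ is determined by its source and its conditional means (Theorem~\ref{thmcrit}). We deduce uniqueness for measures that vanish on Lipschitz hypersurfaces, for generic finitely supported measures, and for mixtures of the two. In the plane the answer is complete for atomless $\nu$: by Theorems~\ref{thmsing} and~\ref{thmsample}, the following are equivalent.
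\begin{itemize}
\item Every line is $\nu$-negligible.
\item The forward projection of $\nu$ is unique for every $\mu$.
\item Almost surely, the forward projections of all the empirical measures of $\nu$ are unique for every $\mu$.
\end{itemize}
In any dimension, the last property holds when $\nu$ has a density on $\R^d$, or on a connected analytic submanifold that lies in no hyperplane.

In Section~\ref{secerr}, we replace~\eqref{old} by the exact worst-case errors. For the backward projection, in every dimension, the worst case is
\begin{equation}\label{defPhi}
\Phi_\rho(\alpha,\beta)=\sup\big\{\|H-\E[H]+\beta\|_\rho:\ H\text{ real random variable},\ \|H\|_\rho\le\alpha\big\}.
\end{equation}
One has $\Phi_2(\alpha,\beta)=\sqrt{\alpha^2+\beta^2}$ and $\Phi_\rho(\alpha,\beta)\le2^{|1-2/\rho|}\alpha+\beta$. For the forward projection, the worst case is $\Phi_\rho(\beta,\alpha)$ if $d=1$ and $\alpha+2\beta$ if $d\ge2$. We then treat chains of several measures. Section~\ref{secfurther} states what remains open. The appendix contains the algebraic lemmas, which rely on results from coding theory~\cite{Lov,YH} and rigidity theory~\cite{FJW}, and an inequality for nearest points in $L^\rho$.

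\section{Uniqueness of the projection of $\nu$ on the measures larger than $\mu$}\label{secuniq}

\subsection{A necessary and sufficient condition}

For $\mu,\nu\in\cP_\rho(\R^d)$, let
\begin{equation}\label{weak}
V_\rho(\mu,\nu)=\min\big\{\|X-\E[Y|X]\|_\rho:\ X\sim\mu,\ Y\sim\nu\big\}.
\end{equation}
Theorem~2.1 of~\cite{ACJ} states that this minimum is attained and equals the distance from $\mu$ to $\Pdown(\nu)$. It also provides a map $T$ such that $\E[Y|X]=T(X)$ for every minimizer, and $T\#\mu$ is the backward projection. The same minimizers give all the forward projections. This is implicit in the proofs of Theorem~4.1 and Corollary~4.2 of~\cite{ACJ}, and we record the argument.

\begin{proposition}\label{propdesc}
The distance from $\nu$ to $\Pup(\mu)$ is $V_\rho(\mu,\nu)$. The projections of $\nu$ on $\Pup(\mu)$ are exactly the laws of $Y+X-T(X)$, where $(X,Y)$ is a minimizer in~\eqref{weak}.
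\end{proposition}

\begin{proof}
If $(X,Y)$ is a minimizer, then $Z=Y+X-T(X)$ satisfies $\E[Z|X]=X$ and $\|Z-Y\|_\rho=V_\rho(\mu,\nu)$. Conversely, let $\eta\in\Pup(\mu)$. Glue a martingale coupling $(X,Z)$ of $(\mu,\eta)$ to a $W_\rho$-optimal coupling $(Z,Y)$ of $(\eta,\nu)$. Then
$$W_\rho(\eta,\nu)=\|Z-Y\|_\rho\ge\|\E[Z-Y|X]\|_\rho=\|X-\E[Y|X]\|_\rho\ge V_\rho(\mu,\nu).$$
In case of equality, $(X,Y)$ is a minimizer, and strict convexity of $|\cdot|^\rho$ gives $Z-Y=\E[Z-Y|X]=X-T(X)$.
\end{proof}

For the empirical measures of $X_1,\dots,X_I$ and $Y_1,\dots,Y_J$, let $r^\star$ solve the convex program~(1.1) of~\cite{ACJ} and put $X_i^\star=\sum_jr^\star_{ij}Y_j$. Then $\frac1I\sum_{i,j}r^\star_{ij}\delta_{Y_j+X_i-X_i^\star}$ is a forward projection. The minimizer $r^\star$ is in general not unique, and the question is whether this measure depends on it.

We say that $\nu\in\cP_\rho(\R^d)$ \emph{satisfies $(U_\rho)$} if its projection on $\Pup(\mu)$ is unique for every $\mu\in\cP_\rho(\R^d)$. Let $\rho'=\rho/(\rho-1)$ and $\sigma\in\cP_{\rho'}(\R^d)$. A coupling $\pi(dp,dy)=\sigma(dp)\pi_p(dy)$ of $\sigma$ and $\nu$ is called an \emph{optimal plan} if it maximizes $\int p\cdot y\,d\pi$. Its \emph{conditional mean} is the map $p\mapsto\int y\,\pi_p(dy)$, defined $\sigma$-a.e. The support of an optimal plan is cyclically monotone, by~\cite[Theorem~5.10]{Vil} applied to the cost $|p|^{\rho'}/\rho'+|y|^\rho/\rho-p\cdot y$. By~\cite[Theorem~24.8]{Roc}, it is therefore contained in
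$$\Gamma_f=\{(p,y):p\in\partial f(y)\}$$
for some proper lower semicontinuous convex function $f$. The average of two optimal plans is optimal, so one function $f$ serves for both.

\begin{theorem}\label{thmcrit}
Let $\rho>1$. A measure $\nu\in\cP_\rho(\R^d)$ satisfies $(U_\rho)$ if and only if, for every $\sigma\in\cP_{\rho'}(\R^d)$, any two optimal plans between $\sigma$ and $\nu$ with the same conditional mean coincide.
\end{theorem}

\begin{proof}
Let $\theta(p)=|p|^{\rho'-2}p$. This map is strictly monotone, with inverse $x\mapsto|x|^{\rho-2}x$.

Assume that the condition holds and fix $\mu$. For a minimizer $(X,Y)$ in~\eqref{weak}, put $P=\theta^{-1}(X-T(X))$. The law $\sigma\in\cP_{\rho'}(\R^d)$ of $P$ does not depend on the minimizer. Neither does the conditional mean, since $\E[Y|P]=\E[T(X)|P]$. Let $(X,Y')$ be any coupling of $\mu$ and $\nu$. Mixing the laws of $(X,Y)$ and $(X,Y')$ with weights $1-\varepsilon$ and $\varepsilon$ replaces $T(X)$ by $T(X)+\varepsilon(\E[Y'|X]-T(X))$. Differentiating the $\rho$-th power of the cost at $\varepsilon=0$ gives $\E[P\cdot Y']\le\E[P\cdot Y]$. By gluing, every coupling of $\sigma$ and $\nu$ is the law of such a pair $(P,Y')$. Hence $\Law(P,Y)$ is an optimal plan, and by assumption it does not depend on the minimizer. By Proposition~\ref{propdesc}, $\Law(Y+\theta(P))$ is the only projection.

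Conversely, let $\pi\ne\pi'$ be optimal plans between $\sigma$ and $\nu$ with the same conditional mean $b$. Then $\sigma\ne\delta_0$. Let $P\sim\sigma$ and $\mu=\Law(b(P)+\theta(P))\in\cP_\rho(\R^d)$. The images of $\pi$ and $\pi'$ by $S(p,y)=y+\theta(p)$ belong to $\Pup(\mu)$ by Jensen's inequality, and they lie within distance $\|\theta(P)\|_\rho$ of $\nu$. Given $\eta\in\Pup(\mu)$, we can construct $Z\sim\eta$ and $Y'\sim\nu$ with $\E[Z|P]=b(P)+\theta(P)$ and $\|Z-Y'\|_\rho=W_\rho(\eta,\nu)$. Optimality of $\pi$ gives $\E[P\cdot Y']\le\E[P\cdot b(P)]$, so that
$$\|P\|_{\rho'}W_\rho(\eta,\nu)\ge\E[P\cdot(Z-Y')]\ge\E[P\cdot\theta(P)]=\|P\|_{\rho'}\|\theta(P)\|_\rho.$$
Thus $S\#\pi$ and $S\#\pi'$ are both projections. Choose $f$ such that $\Gamma_f$ carries $\pi$ and $\pi'$. If $(p,y),(p',y')\in\Gamma_f$ have the same image by $S$, then
$$(p-p')\cdot(\theta(p)-\theta(p'))=-(p-p')\cdot(y-y')\le0,$$
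so $p=p'$ and $y=y'$. The continuous map $S$ is therefore injective on the closed set $\Gamma_f$, and $S\#\pi\ne S\#\pi'$.
\end{proof}

\subsection{Singular measures}

From now on in this section, $d\ge2$. A configuration $\by=(y_1,\dots,y_J)\in(\R^d)^J$ is in \emph{general position} if any $d+1$ or fewer of its points are affinely independent. For $F\subset\{1,\dots,J\}$, the space of affine dependences supported on $F$ is
$$D_F(\by)=\Big\{\omega\in\R^J:\ \omega_j=0\text{ for }j\notin F,\ \sum_j\omega_j=0,\ \sum_j\omega_jy_j=0\Big\}.$$
For a family $\cF=(F_1,\dots,F_m)$ of distinct subsets, let
$$\cR_\cF(\by)=\Big\{(\omega_1,\dots,\omega_m)\in D_{F_1}(\by)\times\dots\times D_{F_m}(\by):\ \sum_a\omega_a=0\Big\}.$$
This is the kernel of a matrix whose entries are affine in $\by$. In general position,
\begin{equation}\label{dimR}
\dim\cR_\cF(\by)=\sum_a(|F_a|-d-1)^+-\dim\sum_aD_{F_a}(\by).
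\end{equation}
We call $\by$ \emph{generic} if it is in general position and minimizes $\dim\cR_\cF$ for each of the finitely many families $\cF$. Generic configurations form an open set, invariant under affine bijections of $\R^d$. Its complement is a proper algebraic set.

\begin{theorem}\label{thmsing}
Let $\rho>1$ and $\nu\in\cP_\rho(\R^d)$.
\begin{enumerate}
\item Suppose that $\nu=\nu_0+\sum_{j=1}^Jq_j\delta_{y_j}$, where $J\ge0$, $q_j\ge0$, $(y_1,\dots,y_J)$ is generic, and the nonnegative measure $\nu_0$ vanishes on Lipschitz hypersurfaces. Then $\nu$ satisfies $(U_\rho)$. If $d=2$, it is enough that $\nu_0$ vanishes on lines.
\item If the restriction of $\nu$ to some hyperplane has at least $d+1$ points in its support, then $\nu$ does not satisfy $(U_\rho)$.
\end{enumerate}
In particular, an atomless $\nu\in\cP_\rho(\R^2)$ satisfies $(U_\rho)$ if and only if it vanishes on lines.
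\end{theorem}

The main step is the next lemma. For a proper lower semicontinuous convex $f$, we call the closed convex sets $C_p=\{y:p\in\partial f(y)\}$ the \emph{cells} of $f$. On $C_p$, the function $f$ is affine with slope $p$. This has two consequences for $p\ne p'$. First, $C_p\cap C_{p'}$ lies in a hyperplane orthogonal to $p-p'$. Second,
\begin{equation}\label{relint}
\text{if $C_{p'}$ contains a point $y$ of the relative interior of $C_p$, then }C_p\subset C_{p'}.
\end{equation}
Indeed, $z\mapsto f(z)-f(y)-p'\cdot(z-y)$ is nonnegative, is affine on $C_p$, and has $C_{p'}$ as its zero set.

\begin{lemma}\label{lemkey}
Let $\nu=\nu_0+\sum_jq_j\delta_{y_j}\in\cP_\rho(\R^d)$, with $\nu_0$ as in Theorem~\ref{thmsing}(1) and $\by$ in general position. Suppose that $(U_\rho)$ fails. Then there are a convex function $f$, distinct slopes $p_1,\dots,p_m$, and a family $\cF$ of distinct sets $F_a\subset\{j:y_j\in C_{p_a}\}$ with $|F_a|\ge d+2$, such that
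\begin{itemize}
\item every element of $\bigcup_aF_a$ belongs to at least two of the sets $F_a$;
\item $\dim\cR_\cF$ is not constant on any neighbourhood of $\by$.
\end{itemize}
\end{lemma}

\begin{proof}
Theorem~\ref{thmcrit} gives two distinct optimal plans $\pi,\pi'$ with the same first marginal $\sigma$ and the same conditional mean, both carried by a set $\Gamma_f$. Write $\gamma=\pi-\pi'=\sigma(dp)\gamma_p(dy)$. For $\sigma$-a.e.\ $p$, the signed measure $\gamma_p$ is carried by $C_p$ and annihilates affine functions. The second marginal of $\gamma$ is zero, which gives the following property for any Borel set $B\subset\R^d$.
\begin{itemize}
\item[$(*)$] If the restriction of $\gamma$ to $\R^d\times B$ is carried by a Borel set on which $(p,y)\mapsto y$ is injective, then this restriction vanishes.
\end{itemize}

\emph{Step 1: $\gamma$ is carried by $\R^d\times\{y_1,\dots,y_J\}$.} Let $N$ be the set of points that belong to at least two cells. By $(*)$, $\gamma$ is carried by $\R^d\times N$. The set $N$ is covered by countably many Lipschitz hypersurfaces~\cite{Zaj}, and the second marginal of $|\gamma|$ is at most $2\nu$. This proves the claim when $\nu_0$ vanishes on such hypersurfaces.

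For $d=2$, we show that $\gamma$ is carried by $\R^2\times L$ for a countable union of lines $L$. Call a line a \emph{crease} if it contains a segment $[y,y']\subset C_p\cap C_{p'}$ with $y\ne y'$ and $p\ne p'$. In that case $[p,p']\subset\partial f(z)$ for all $z\in[y,y']$, and $[y,y']+[p,p']$ is a rectangle with nonempty interior. By monotonicity, a point of $\R^2$ has at most one decomposition $z+q$ with $q\in\partial f(z)$. Any open disc inside the rectangle thus determines the crease, as the affine hull of the corresponding points $z$. Choosing discs with rational centre and radius, we see that there are countably many creases.

The two-dimensional cells have disjoint interiors, so they are countably many too. Let $L$ be the union of the creases and, for each pair of distinct two-dimensional cells, of one line containing their intersection. For $\sigma$-a.e.\ $p$ with $\gamma_p\ne0$, the set $C_p\cap N$ has at least three points, because $\gamma_p$ annihilates affine functions. If $\dim C_p\le1$, the middle one is in the relative interior of $C_p$, and by~\eqref{relint} the cell lies in a crease. Hence, outside $\R^2\times L$, the measure $\gamma$ is carried by $\{(p,y):\dim C_p=2,\ y\in C_p\setminus L\}$. It vanishes there by $(*)$.

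\emph{Step 2: construction of $\cF$.} For $\sigma$-a.e.\ $p$ with $\gamma_p\ne0$, the cell $C_p$ now contains at least $d+2$ of the points $y_j$. These points lie in no hyperplane, so they determine $p$. Thus $\gamma$ has finite support. Its coefficients provide distinct slopes $p_1,\dots,p_m$ and nonzero affine dependences $\omega_a=(\omega_{aj})_j$, with supports $F_a\subset\{j:y_j\in C_{p_a}\}$, such that $\sum_a\omega_a=0$. Among all nonempty systems with these properties, we keep one with $m$ minimal. Then $m\ge2$, the sets $F_a$ are distinct and have at least $d+2$ elements, and no index belongs to exactly one of them.

\emph{Step 3: the dimension is not locally constant.} Suppose that it is. The orthogonal projector on $\cR_\cF$ then depends smoothly on the configuration near $\by$. Put $u=p_2-p_1$, fix $j$, and move $y_j$ to $y_j+tu$. We can follow this motion by a smooth curve $\omega(t)$ in $\cR_\cF$ starting at $(\omega_1,\dots,\omega_m)$. Differentiation at $t=0$ gives
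$$\sum_a\dot\omega_{ai}=0,\qquad\sum_{i\in F_a}\dot\omega_{ai}=0,\qquad\sum_{i\in F_a}\dot\omega_{ai}y_i=-\omega_{aj}u.$$
Since $f$ is affine with slope $p_a$ on $C_{p_a}$,
$$0=\sum_a\sum_{i\in F_a}\dot\omega_{ai}f(y_i)=-\sum_a(p_a\cdot u)\,\omega_{aj}.$$
This holds for every $j$, so the dependences $((p_a-p_1)\cdot u)\,\omega_a$ also sum to zero. The first of them vanishes and the second does not, which contradicts the minimality of $m$.
\end{proof}

For generic $\by$, Step~3 shows that the dependences carried by distinct cells are linearly independent. This is a form of the theorems of Whiteley~\cite{Whi} on liftings of generic pictures and of Athanasiadis~\cite{Ath} on discriminantal arrangements. We will also need the local version stated in the lemma.

\begin{proof}[Proof of Theorem~\ref{thmsing}]
The function $\dim\cR_\cF$ is upper semicontinuous, hence locally constant wherever it is minimal. Assertion~(1) follows from Lemma~\ref{lemkey}.

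For~(2) and the examples below, we use the following construction. Let $f:\R^d\to\R$ be convex. Let $p^0,p^1$ be bounded Borel selections of $\partial f$ on the support of $\nu$, and let $g$ be a Borel function with values in $[-1,1]$ such that $\nu(g\ne0,\ p^0\ne p^1)>0$. Assume that
\begin{equation}\label{balance}
\int\big(\varphi(p^0(y))-\varphi(p^1(y))\big)\,l(y)\,g(y)\,\nu(dy)=0
\end{equation}
for every bounded Borel $\varphi$ and every affine $l$. Then the two distinct couplings
$$\pi^\pm(dp,dy)=\Big(\frac{1\pm g(y)}2\,\delta_{p^0(y)}(dp)+\frac{1\mp g(y)}2\,\delta_{p^1(y)}(dp)\Big)\nu(dy)$$
have the same marginals and the same conditional mean. They are optimal, since they achieve equality in $p\cdot y\le f(y)+f^*(p)$. By Theorem~\ref{thmcrit}, $(U_\rho)$ fails.

Now let $\mathcal H=\{y:e\cdot y=c\}$ be a hyperplane as in~(2) and take $f(y)=|e\cdot y-c|$. Put $p^0=p^1=\nabla f$ outside $\mathcal H$, and $p^0=e=-p^1$ on $\mathcal H$. The space $L^\infty(\nu|_{\mathcal H})$ has dimension at least $d+1$, whereas affine functions on $\mathcal H$ form a space of dimension $d$. So there is a nonzero bounded $g$, vanishing outside $\mathcal H$, that is orthogonal to affine functions in $L^2(\nu|_{\mathcal H})$ in the sense that $\int lg\,d\nu=0$ for all affine $l$. After normalization it satisfies~\eqref{balance}.
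\end{proof}

\begin{example}
General position cannot replace genericity. Let $a_1,a_2,a_3$ be unit vectors of $\R^2$ with sum zero, indexed modulo $3$. Let $\nu$ be uniform on the six points $a_i,2a_i$, no three of which are collinear. Take $f(y)=\max_i(-a_i\cdot y)$, with $p^0=-a_{i+1}$ and $p^1=-a_{i+2}$ at $a_i$ and $2a_i$. Put $g(a_i)=1$ and $g(2a_i)=-1/2$. Since $l(a_i)-l(2a_i)/2=l(0)/2$ does not depend on $i$, \eqref{balance} holds and $(U_\rho)$ fails.
\end{example}

\begin{example}\label{exsaddle}
For $d\ge3$, vanishing on hyperplanes does not imply $(U_\rho)$. Let the $U_i$ be independent and uniform on $[-1,1]$, and let $\nu$ be the law of $Y=(U_1,U_2,U_1^2-U_2^2,U_4,\dots,U_d)$. Take $f(x)=\max(x_1^2,\,x_2^2+x_3)$, $p^0=2U_1e_1$ and $p^1=2U_2e_2+e_3$. Put $g=h(U_1)h(U_2)$ with $h(t)=(5t^3-3t)/2$. As $h$ is orthogonal to $1,t,t^2$, we have $\E[l(Y)g|U_1]=\E[l(Y)g|U_2]=0$, which gives~\eqref{balance}.
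\end{example}

\subsection{Empirical measures}

We call a probability measure $\nu$ \emph{algebraically irreducible} if $\nu(Q=0)\in\{0,1\}$ for every polynomial $Q$. Absolutely continuous laws have this property. So do all laws with a density on a connected real analytic submanifold of $\R^d$.

\begin{theorem}\label{thmsample}
Let $\nu$ be an atomless probability measure on $\R^d$. If $d\ge3$, assume that it is algebraically irreducible. Let $(Y_j)_{j\ge1}$ be i.i.d.\ with law $\nu$, and $\nu_J=\frac1J\sum_{j=1}^J\delta_{Y_j}$.
\begin{enumerate}
\item If $\nu$ vanishes on hyperplanes, then almost surely, for all $J\ge1$, $\rho>1$ and $\mu\in\cP_\rho(\R^d)$, the projection of $\nu_J$ on $\Pup(\mu)$ is unique.
\item Otherwise, almost surely, for all large $J$ and all $\rho>1$, $\nu_J$ does not satisfy $(U_\rho)$.
\end{enumerate}
\end{theorem}

The null set in~(1) does not depend on $\mu$, so $\mu$ may be an empirical measure correlated with the sample in any way. The theorem also shows that the samples of the law in Example~\ref{exsaddle} satisfy $(U_\rho)$, although that law does not.

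For the planar case, we recall some vocabulary. Let $G$ be a graph whose vertices $j$ are placed at points $y_j\in\R^2$. Its \emph{rigidity matrix} $R_G(\by)$ has one row per edge and two columns per vertex. The row of the edge $ij$ contains $y_i-y_j$ in the columns of $i$, $y_j-y_i$ in those of $j$, and zeros elsewhere. Suppose that the straight-line drawing of $G$ subdivides a triangle into strictly convex polygons. The Maxwell--Cremona correspondence~\cite{CW} then states that the left kernel of $R_G(\by)$ is isomorphic to the space of continuous functions that are affine on each polygon and vanish outside the triangle.

\begin{proof}[Proof of Theorem~\ref{thmsample}]
If a hyperplane has positive mass, it eventually contains $d+1$ distinct sample points, and Theorem~\ref{thmsing}(2) gives~(2). If $\nu$ is algebraically irreducible and vanishes on hyperplanes, then $(Y_1,\dots,Y_J)$ is almost surely generic for all $J$ by Lemma~\ref{lemgen} below, and Theorem~\ref{thmsing}(1) applies.

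It remains to prove~(1) for $d=2$. Let $(\xi_i)_{i\ge1}$ be an independent sequence of i.i.d.\ standard Gaussian points. By Lemma~\ref{lemplanar} below, the following holds almost surely: every planar graph whose vertices are finitely many of the points $Y_j,\xi_i$ has a rigidity matrix of the largest rank possible for that graph. Almost surely too, no three of these points are collinear, and the $\xi_i$ are dense. We work on the intersection of these events.

Suppose that $(U_\rho)$ fails for $\nu_J$. Take $f$ and $\cF$ from Lemma~\ref{lemkey} and put $F=\bigcup_aF_a$. The polygons $K_a=\operatorname{conv}\{Y_j:j\in F_a\}\subset C_{p_a}$ have disjoint interiors. A point $Y_j$ with $j\in F$ lies in two cells, so by~\eqref{relint} it is interior to none of the polygons. In particular, the vertices of $K_a$ are exactly the $Y_j$ with $j\in F_a$. Choose three points $\xi_i$ forming a triangle that contains the polygons in its interior. Extend the sides of the polygons to a triangulation of this triangle, with vertices these three points and $(Y_j)_{j\in F}$. Then delete the edges interior to the polygons. We obtain a plane graph $G$ whose bounded faces are the $K_a$ and some triangles.

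The drawing keeps these properties when $(Y_1,\dots,Y_J)$ is replaced by a nearby configuration $\by$. A function as in the Maxwell--Cremona correspondence is determined by its values at $(y_j)_{j\in F}$. The only constraint on these values is to be orthogonal to each $D_{F_a}(\by)$. Hence
$$|F|-\dim\sum_aD_{F_a}(\by)=\#\{\text{edges of }G\}-\operatorname{rank}R_G.$$
The rank is maximal at the sample, and so it is locally constant. By~\eqref{dimR}, $\dim\cR_\cF$ is then locally constant, which contradicts Lemma~\ref{lemkey}.
\end{proof}

\section{Optimal error of the approximations in the convex order}\label{secerr}

\subsection{Two marginals}

We use the notation of the introduction, and $\Phi_\rho$ is defined by~\eqref{defPhi}.

\begin{theorem}\label{thmerr}
Fix $\rho>1$, $d\ge1$ and $\alpha,\beta\ge0$. Consider all $\mu,\nu,\tilde\mu,\tilde\nu\in\cP_\rho(\R^d)$ with $\mu\lecx\nu$, $W_\rho(\mu,\tilde\mu)\le\alpha$ and $W_\rho(\nu,\tilde\nu)\le\beta$, and all the corresponding projections $\hat\mu,\hat\nu$. Then
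$$\sup W_\rho(\mu,\hat\mu)=\Phi_\rho(\alpha,\beta),\qquad\sup W_\rho(\nu,\hat\nu)=\begin{cases}\Phi_\rho(\beta,\alpha)&\text{if }d=1,\\ \alpha+2\beta&\text{if }d\ge2.\end{cases}$$
The last supremum is unchanged if one only considers data for which $\hat\nu$ is unique.
\end{theorem}

By orthogonality, $\Phi_2(\alpha,\beta)=\sqrt{\alpha^2+\beta^2}$. In general $\Phi_\rho(\alpha,\beta)\le\Lambda_\rho\alpha+\beta$, with equality if $\alpha\beta=0$. Here $\Lambda_\rho$ is the norm of $H\mapsto H-\E[H]$ on $L^\rho(0,1)$, which was computed by Franchetti~\cite{Fra} (see also~\cite[Section~1]{SS}):
$$\Lambda_\rho=\max_{0<t<1}\big(t^{\rho-1}+(1-t)^{\rho-1}\big)^{1/\rho}\big(t^{\rho'-1}+(1-t)^{\rho'-1}\big)^{1/\rho'}\le2^{|1-2/\rho|}.$$
Thus $\Lambda_\rho<2$ is the best constant that can replace the factor $2$ in the first bound of~\eqref{old}. For instance, $\Lambda_3\approx1.096$.

\begin{proof}
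\emph{Backward projection.} By gluing, construct $\tilde X\sim\tilde\mu$, $X\sim\mu$, $Y\sim\nu$ and $\tilde Y\sim\tilde\nu$ with $\|X-\tilde X\|_\rho\le\alpha$, $\E[Y|X]=X$ and $\|Y-\tilde Y\|_\rho\le\beta$. The set $K=\{Z\in L^\rho:\Law(Z)\lecx\tilde\nu\}$ is convex; it is also used in~\cite{AJ,KKN} for $\rho=2$. It contains $\E[\tilde Y|X]$, and
$$\|X-\E[\tilde Y|X]\|_\rho=\|\E[Y-\tilde Y|X]\|_\rho\le\beta.$$
Let $T$ be the map associated with $(\tilde\mu,\tilde\nu)$. Then $T(\tilde X)$ has law $\hat\mu$, and it is a nearest point to $\tilde X$ in $K$ because $\|\tilde X-T(\tilde X)\|_\rho=V_\rho(\tilde\mu,\tilde\nu)$. Lemma~\ref{lemLp} below gives $W_\rho(\mu,\hat\mu)\le\|X-T(\tilde X)\|_\rho\le\Phi_\rho(\alpha,\beta)$.

For the lower bound we use Dirac masses, as in~\cite{JMP} for $\rho=1$, and work on a coordinate axis. Given $H$ with $\|H\|_\rho\le\alpha$, take $\mu=\nu=\Law(-H)$, $\tilde\mu=\delta_0$ and $\tilde\nu=\Law(\beta-H)$. Then $\hat\mu=\delta_{\beta-\E[H]}$ and $W_\rho(\mu,\hat\mu)=\|H-\E[H]+\beta\|_\rho$.

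\emph{Forward projection, $d=1$.} The quantile map $\eta\mapsto F_\eta^{-1}$ is an isometry into $L^\rho(0,1)$. One has $\tilde\mu\lecx\eta$ if and only if $\int_q^1F_{\tilde\mu}^{-1}\le\int_q^1F_\eta^{-1}$ for all $q$, with equality at $q=0$. Hence the image $K$ of $\Pup(\tilde\mu)$ is convex. The distance from $F_\nu^{-1}$ to $K$ is $V_\rho(\tilde\mu,\nu)$, which is at most $\alpha$ since $\mu\in\Pdown(\nu)$. Lemma~\ref{lemLp} gives $W_\rho(\nu,\hat\nu)\le\Phi_\rho(\beta,\alpha)$. Conversely, take $\mu=\nu=\delta_0$, $\tilde\mu=\delta_\alpha$ and $\tilde\nu=\Law(H)$ with $\|H\|_\rho\le\beta$. By Proposition~\ref{propdesc}, $\hat\nu=\Law(H-\E[H]+\alpha)$.

\emph{Forward projection, $d\ge2$.} The upper bound is~\eqref{old}. The previous example attains it when $\beta=0$, so let $\beta>0$. Let $U$ be uniform on $\{\pm1,\pm2\}$, and let $S=1$ if $|U|=1$ and $S=-1$ otherwise. Put $M=\alpha+2\beta$ and
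$$\mu_{(s)}=\Law(sSe_2),\qquad\nu_{(s)}=\Law(MUe_1+sSe_2).$$
Since $\E[U|S]=0$, we have $\mu_{(s)}\lecx\nu_{(s)}$. For $0<\varepsilon<\beta/2$ and $b=\beta-\varepsilon$, take
$$(\mu,\nu,\tilde\mu,\tilde\nu)=(\mu_{(b)},\nu_{(b)},\mu_{(\alpha+b)},\nu_{(-\varepsilon)}).$$
For $X\sim\tilde\mu$ and $Y\sim\tilde\nu$, the second coordinates show that $|X-\E[Y|X]|\ge\alpha+b-\varepsilon$. Equality holds almost surely for exactly one coupling, the one in which these coordinates have the same sign. It is given by $X=-(\alpha+b)Se_2$ and $Y=MUe_1-\varepsilon Se_2$. By Proposition~\ref{propdesc}, the forward projection is unique and equal to $\nu_{(-\alpha-b)}$. Its support is at distance $\alpha+2b$ from that of $\nu$. Letting $\varepsilon\to0$ concludes the proof.
\end{proof}

\subsection{Several marginals}

Let $\mu^1\lecx\dots\lecx\mu^\ell$ belong to $\cP_\rho(\R^d)$, and let $\tilde\mu^k\in\cP_\rho(\R^d)$ be approximations with errors $\varepsilon_k=W_\rho(\mu^k,\tilde\mu^k)$. As in~\cite[Section~3]{ACJ}, put $\hat\mu^\ell=\tilde\mu^\ell$ and let $\hat\mu^k$ be the projection of $\tilde\mu^k$ on $\Pdown(\hat\mu^{k+1})$ for $k<\ell$. The bound obtained there is $W_\rho(\mu^k,\hat\mu^k)\le2(\varepsilon_k+\dots+\varepsilon_{\ell-1})+\varepsilon_\ell$. The errors in fact accumulate sublinearly.

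\begin{proposition}
Let $\rho>1$, $r=\min(\rho,2)$ and $c_\rho=\Lambda_\rho\max(\sqrt{\rho-1},\,2^{2/\rho-1})$, so that $c_2=1$. Then
$$W_\rho(\mu^k,\hat\mu^k)\le c_\rho\big(\varepsilon_k^r+\dots+\varepsilon_\ell^r\big)^{1/r},\qquad1\le k\le\ell.$$
For all $\rho$, $d$ and $\ell$, there are data with $\varepsilon_1=\dots=\varepsilon_\ell=\varepsilon>0$ and $W_\rho(\mu^1,\hat\mu^1)\ge\ell^{1/r}\varepsilon$.
\end{proposition}

\begin{proof}
Let $Z$ be a centred real random variable. For $\rho\ge2$, one has $\|\beta+Z\|_\rho^2\le\beta^2+(\rho-1)\|Z\|_\rho^2$ by~\cite[Proposition~2.1]{Rio}. For $\rho\le2$, the function $t\mapsto|t|^{\rho-2}t$ is $(\rho-1)$-H\"older with constant $2^{2-\rho}$. Integration gives $|\beta+z|^\rho\le\beta^\rho+\rho\beta^{\rho-1}z+2^{2-\rho}|z|^\rho$, and so $\|\beta+Z\|_\rho^\rho\le\beta^\rho+2^{2-\rho}\|Z\|_\rho^\rho$. In both cases, the choice $Z=H-\E[H]$ yields $\Phi_\rho(\alpha,\beta)^r\le c_\rho^r\alpha^r+\beta^r$. By Theorem~\ref{thmerr},
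$$W_\rho(\mu^k,\hat\mu^k)^r\le c_\rho^r\varepsilon_k^r+W_\rho(\mu^{k+1},\hat\mu^{k+1})^r.$$
The upper bound follows by induction, since $c_\rho\ge1$.

For the lower bound we may take $d=1$, because a measure dominated by a measure on a line is carried by that line. Let $S_0=0,S_1,\dots,S_\ell$ be nonincreasing step functions on $(0,1)$. Assume that $H_m=S_m-S_{m-1}$ is nonincreasing and has zero mean on each level set of $S_{m-1}$. Choose a nondecreasing step function $Q$ with jumps so large that all $Q+H_m$ and $Q+S_m$ are nondecreasing. Give every $\mu^k$ the quantile function $Q$, and give $\tilde\mu^{\ell+1-m}$ the quantile function $Q+H_m$.

We claim that $\hat\mu^{\ell+1-m}$ has quantile function $Q+S_m$. This holds for $m=1$. If it holds for $m-1$, then by~\cite[Theorem~2.5]{ACJ} the quantile function of $\hat\mu^{\ell+1-m}$ is $Q+H_m-\psi'$, where $\psi$ is the convex hull of $q\mapsto\int_0^qH_m-\int_0^qS_{m-1}$. The function $-\int_0^qS_{m-1}$ is convex and piecewise affine. The function $\int_0^qH_m$ is nonnegative and vanishes at the endpoints of the level sets of $S_{m-1}$. Therefore $\psi'=-S_{m-1}$, which proves the claim. In particular, $W_\rho(\mu^1,\hat\mu^1)=\|S_\ell\|_\rho$.

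For $\rho\le2$, take $S_m=1_{(0,\frac m{2\ell})}-1_{(1-\frac m{2\ell},1)}$. Then $\varepsilon=\ell^{-1/\rho}$ and $\|S_\ell\|_\rho=1$. For $\rho\ge2$, let $H_m$ equal $1$ on the left half and $-1$ on the right half of each level set of $S_{m-1}$. Distinct values of $S_{m-1}$ differ by at least $2$, so $S_m$ is nonincreasing. Here $\varepsilon=1$ and $\|S_\ell\|_\rho\ge\|S_\ell\|_2=\sqrt\ell$.
\end{proof}

\section{Further directions}\label{secfurther}

We expect Theorem~\ref{thmsample} to hold for all atomless laws when $d\ge3$, as it does for $d=2$, but we have not proved this. Part~(2) does not use algebraic irreducibility. What is missing in~(1) is the case of mixtures of laws carried by different algebraic varieties, none of them contained in a hyperplane. A second question is whether the condition of Theorem~\ref{thmcrit} can be expressed by an explicit list of negligible sets when $d\ge3$. Example~\ref{exsaddle} shows that hyperplanes are not enough.

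\appendix
\section{Technical lemmas}

For an algebraically irreducible $\nu$, the condition $\nu(Q=0)\in\{0,1\}$ extends to complex polynomials, by considering $|Q|^2$. The complex polynomials that vanish $\nu$-a.e.\ therefore form a prime ideal. Their common zeros form an irreducible variety $\cV(\nu)\subset\C^d$.

\begin{lemma}\label{lemzar}
Let $Y_1,\dots,Y_n$ be independent, with algebraically irreducible laws $\eta_1,\dots,\eta_n$. If a complex polynomial $Q$ satisfies $\mathbb P(Q(Y_1,\dots,Y_n)=0)>0$, then $Q$ vanishes on $\cV(\eta_1)\times\dots\times\cV(\eta_n)$.
\end{lemma}

\begin{proof}
The case $n=1$ is the definition. In general, by Fubini's theorem and this case, $Q(Y_1,\dots,Y_{n-1},\cdot)$ vanishes on $\cV(\eta_n)$ with positive probability. We then apply the induction hypothesis to $Q(\cdot,y)$ for each $y\in\cV(\eta_n)$.
\end{proof}

The next lemma uses the GM-MDS theorem of Lovett~\cite[Theorem~1.7]{Lov} and Yildiz and Hassibi~\cite{YH}, in the following form. Let $S_1,\dots,S_m\subset\{1,\dots,J\}$ have $k-1$ elements each, and suppose that $|I|+|\bigcap_{i\in I}S_i|\le k$ for every nonempty $I\subset\{1,\dots,m\}$. Then the polynomials $P_i(x)=\prod_{j\in S_i}(x-t_j)$ are linearly independent for all $t\in\R^J$ outside a proper algebraic set. (The theorem is stated over finite fields. It shows that a minor with integer coefficients is nonzero modulo $2$, and hence nonzero.) The idea of passing from the moment curve to an irreducible variety by degeneration is due to Brakensiek, Dhar and Gopi~\cite{BDG}.

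\begin{lemma}\label{lemgen}
If $\nu$ is algebraically irreducible and vanishes on hyperplanes, then $\nu^{\otimes J}$-almost every configuration is generic.
\end{lemma}

\begin{proof}
We first find a generic configuration on the moment curve $c_0(t)=(t,\dots,t^d)$. Distinct points of this curve are in general position. Fix $\cF$ and a generic configuration $\by^*$. Each $D_{F_a}(\by^*)$ is spanned by the lines $D_B(\by^*)$ with $B\subset F_a$ and $|B|=d+2$. Choose such sets $B_1,\dots,B_m$ so that $\sum_aD_{F_a}(\by^*)$ is the direct sum of the lines $D_{B_i}(\by^*)$. For nonempty $I$,
$$|I|\le\dim D_{\bigcup_{i\in I}B_i}(\by^*)=\Big|\bigcup_{i\in I}B_i\Big|-d-1.$$
The complements $S_i$ of the $B_i$ thus satisfy the hypothesis of the GM-MDS theorem with $k=J-d-1$. So, for $t$ outside a proper algebraic set, the $m$ vectors
$$\Big(P_i(t_j)\Big/\prod_{l\ne j}(t_j-t_l)\Big)_{1\le j\le J}$$
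are linearly independent. The $i$-th vector lists the coefficients of the divided difference at $(t_j)_{j\in B_i}$, which annihilates polynomials of degree at most $d$. It therefore belongs to $D_{B_i}((c_0(t_j))_j)$. By~\eqref{dimR}, the configuration $(c_0(t_j))_j$ minimizes $\dim\cR_\cF$. There are finitely many families, so this configuration is generic for some $t$.

Genericity is defined by the same rank conditions for complex configurations, and the maximal ranks over $\R$ and $\C$ agree. The variety $\cV(\nu)$ lies in no hyperplane of $\C^d$. As it is irreducible, neither does the image of a holomorphic chart $\chi:O\to\cV(\nu)$ at a smooth point, with $O$ a ball. Choose $d+1$ points of $O$ with affinely independent images, and a polynomial path $u:[0,1]\to O$ passing close enough to them. The analytic curve $c=\chi\circ u$ then lies in no hyperplane. Hence the Wronskian $\det(c',\dots,c^{(d)})$ is nonzero at some $s\in(0,1)$.

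Let $A_\varepsilon$ be the affine bijection that sends $c(s)$ to $0$ and whose linear part sends $\varepsilon^ic^{(i)}(s)/i!$ to $e_i$. By Taylor's formula, $A_\varepsilon c(s+\varepsilon t_j)\to c_0(t_j)$ as $\varepsilon\to0$. Since genericity is open and affine invariant, $\cV(\nu)^J$ contains a generic configuration. Let $Q$ be a product of minors that certify its genericity. By Lemma~\ref{lemzar}, $Q\ne0$ almost everywhere for $\nu^{\otimes J}$.
\end{proof}

A graph with $n$ vertices is a \emph{Laman graph} if it has $2n-3$ edges and its rigidity matrix has rank $2n-3$ for some configuration. A \emph{vertex split} along an edge $ac$ adds a vertex $a'$ and the edges $aa'$ and $a'c$, and transfers to $a'$ some of the other edges at $a$. Fekete, Jord\'an and Whiteley~\cite{FJW} proved that every planar Laman graph is obtained from a single edge by vertex splits, through Laman graphs.

\begin{lemma}\label{lemplanar}
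Let $Y_1,\dots,Y_n$ be independent points of $\R^2$ whose laws vanish on lines, and let $G$ be a planar graph on $\{1,\dots,n\}$. Then almost surely $\operatorname{rank}R_G(Y_1,\dots,Y_n)=\max_\by\operatorname{rank}R_G(\by)$.
\end{lemma}

\begin{proof}
We may assume $n\ge3$. The graph $G$ is contained in a maximal planar graph on the same vertices. The latter has maximal rank $2n-3$, as it consists of triangles glued along edges. Any set of rows of $R_G$ that is independent for some configuration thus extends to the rows of a planar Laman graph. So it is enough to treat the case where $G$ is a planar Laman graph.

Write $y_j=(s_j,t_j)$. For an edge $ac$, delete from $R_G$ the row $ac$ and the four columns of $a$ and $c$, and let $\Delta_G\in\mathbb Z[s,t]$ be the determinant of what remains. This is the pure condition of White and Whiteley~\cite{WW}. It is homogeneous of degree $n-2$ in $t$, and up to sign it does not depend on the edge. Indeed, over $\mathbb Q(s,t)$ the kernel of $R_G$ is spanned by the vectors $(1,0)_j$, $(0,1)_j$ and $(-t_j,s_j)_j$. Up to signs, the maximal minors of $R_G$ are a common factor $\lambda$ times the complementary minors of these three vectors. Deleting the columns $s_a,t_a,t_c$ gives $(s_c-s_a)\Delta_G=\pm\lambda(s_c-s_a)$.

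\emph{Step 1: $\Delta_G$ has a monomial of degree at most one in each $t_j$.} We show by induction that $\Delta_G$ is nonzero in the ring $\mathcal A=\mathbb F_2[s,t]/(t_1^2,\dots,t_n^2)$. For a single edge, $\Delta_G=1$. Let $G$ be obtained from $G'$ by a vertex split along $ac$. In the matrix defining $\Delta_G$ from the edge $ac$, the rows $aa'$ and $a'c$ are supported on the columns of $a'$. Hence
$$\Delta_G=\pm\det(y_{a'}-y_a,\ y_{a'}-y_c)\,\Delta',$$
where the complementary minor $\Delta'$ becomes $\pm\Delta_{G'}$ when $y_{a'}=y_a$. Now substitute $s_{a'}=s_a$. The first factor becomes $\pm(t_{a'}-t_a)(s_a-s_c)$, and $\Delta'$ becomes congruent to $\pm\Delta_{G'}$ modulo $t_{a'}-t_a$. Since $(t_{a'}-t_a)^2=0$ in $\mathcal A$, we get
$$\Delta_G\big|_{s_{a'}=s_a}=(t_{a'}+t_a)(s_a+s_c)\,\Delta_{G'}\quad\text{in }\mathcal A.$$
The coefficient of $t_{a'}$ on the right is $(s_a+s_c)\Delta_{G'}$. It is nonzero by induction, because $\mathcal A$ is a free module over the domain $\mathbb F_2[s]$.

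\emph{Step 2: conclusion.} The law of $Y_j$ has no atoms, and distinct irreducible complex curves have finite intersections. So only countably many such curves have positive mass, and none of them is a line. The law is thus a countable mixture of algebraically irreducible laws: its restrictions to these curves, and a remainder that vanishes on all algebraic curves. By conditioning, we may assume that each $Y_j$ has an algebraically irreducible law, whose variety $\cV_j$ is either $\C^2$ or an irreducible curve of degree at least $2$.

A rotation of the plane does not change the rank of $R_G$. After a suitable rotation, the equation of each of these curves has degree at least $2$ in $t$. Its discriminant in $t$ is a nonzero polynomial in $s$, by irreducibility. Hence, for all but finitely many $s_j\in\C$, there is a two-point set $T_j$ with $\{s_j\}\times T_j\subset\cV_j$. By Step~1, we can choose such values $s=(s_1,\dots,s_n)$ for which the homogeneous polynomial $\Delta_G(s,\cdot)$ has a multilinear monomial with nonzero coefficient.

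Take the finite difference of $\Delta_G(s,\cdot)$ over $T_j$ in each variable $t_j$ of that monomial, as in the combinatorial Nullstellensatz~\cite{Alon}. Every other monomial misses one of these variables and is annihilated, so the result is a nonzero constant. Thus $\Delta_G$ does not vanish on $\cV_1\times\dots\times\cV_n$. By Lemma~\ref{lemzar}, $\Delta_G(Y_1,\dots,Y_n)\ne0$ almost surely. Since the points are almost surely distinct, the rank is then $2n-3$.
\end{proof}

For $\beta=0$, the last lemma reduces to the classical bound on nearest-point maps in $L^\rho$ by Franchetti's constant. The change of density in its proof is also used in~\cite{SS}.

\begin{lemma}\label{lemLp}
Let $\rho>1$, let $K\subset L^\rho(\Omega;\R^d)$ be convex, and let $\hat X\in K$ be a nearest point to $\tilde X$. If $\|X-\tilde X\|_\rho\le\alpha$ and $\operatorname{dist}(X,K)\le\beta$, then $\|X-\hat X\|_\rho\le\Phi_\rho(\alpha,\beta)$.
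\end{lemma}

\begin{proof}
Let $\xi$ be an independent standard Gaussian vector of $\R^d$. The map $Z\mapsto Z\cdot\xi/\|\xi\cdot e_1\|_\rho$ is a linear isometry into a scalar $L^\rho$ space, so we may assume $d=1$. Taking $H$ symmetric in~\eqref{defPhi} shows that $\Phi_\rho(\alpha,\beta)\ge\alpha$. We may therefore assume that $\delta=\|\tilde X-\hat X\|_\rho>0$.

Put $N=(\tilde X-\hat X)/\delta$, $H=X-\tilde X$ and $\langle Z\rangle=\E[|N|^{\rho-2}NZ]$. This linear form has norm $1$, and $\langle N\rangle=1$. The first-order condition at $\hat X$ reads $\langle Z-\hat X\rangle\le0$ for all $Z\in K$. Hence
$$\delta=\langle\tilde X-\hat X\rangle\le\langle\tilde X-Z\rangle\le\|X-Z\|_\rho-\langle H\rangle,\qquad Z\in K,$$
so that $0\le\delta\le\beta-\langle H\rangle$. Since $X-\hat X=H+\delta N$, convexity in $\delta$ gives
$$\|X-\hat X\|_\rho\le\max\big(\alpha,\ \|H+(\beta-\langle H\rangle)N\|_\rho\big).$$
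It remains to bound the last norm by $\Phi_\rho(\alpha,\beta)$ for every unit vector $N$. By continuity in $N$, we may assume that $N\ne0$ almost surely. Under the probability measure $\mathbb Q=|N|^\rho\,\mathbb P$, the variable $H'=H/N$ has mean $\langle H\rangle$ and $L^\rho$ norm $\|H\|_\rho\le\alpha$. The norm to be bounded equals $\|H'-\E_{\mathbb Q}[H']+\beta\|_{L^\rho(\mathbb Q)}$, which is at most $\Phi_\rho(\alpha,\beta)$.
\end{proof}

\end{document}
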